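# Predicting Annealing Times of Hardware Native Ising Models from the Hardness Ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how a large hardness ratio $\mathcal F=\sigma_h/\sigma_J$ governs annealing on random hardware native Ising models. Take any connected $n$-vertex graph of polynomial growth, such as Chimera, Pegasus or Zephyr, with uniformly distributed coefficients and $\mathcal F$ above a constant. We prove that, with high probability, the minimum gap along the standard annealing path is $\exp[-\Theta((\ln n)^2/\ln\mathcal F)]$. A coherent linear anneal therefore finds the exact ground state in quasi-polynomial time. On the same instances, simulated annealing needs time $\exp[\Omega(\sqrt n/\mathcal F)]$ under every temperature schedule, even with restarts. Asymptotically, this reverses the ranking observed at large $\mathcal F$ on present devices. The speedup is over simulated annealing only, since a classical algorithm that exploits the fields solves these instances in polynomial time.

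## I. Introduction

Simulated annealing (SA) leaves a local minimum by climbing an energy barrier, while quantum annealing (QA) can tunnel through it [1, 2]. Which is faster depends on the instance, and one would like to predict this from the coefficients alone.

Rigorous advantages of QA are known for specially designed cost functions and oracles [3–6]. For disordered lattice models the evidence is largely numerical or heuristic. A speedup has been found numerically on random chains [7]. Scaling arguments and Monte Carlo studies suggest that the residual energy decays as a power of $1/\ln T$ in the annealing time $T$, for SA [8] and also for QA [9, 10]. That would make exact solution stretched-exponentially slow for both. Avoided crossings at weak transverse field are a known source of very small gaps [11–13]. The missing ingredient has been a lower bound on the gap, along the whole annealing path, for a frustrated random model in more than one dimension.

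Our starting point is the work of Certo, Korpas, Vlasic and Intallura [14]. They introduced the hardness ratio $\mathcal F$, the standard deviation of the fields divided by that of the couplings. In experiments on hardware native problems, QA outperformed SA for $\mathcal F<2$ and was outperformed for $\mathcal F>2$. They concluded that instances with large $\mathcal F$ are easy for SA and unsuitable for QA.

In this paper we prove a quantitative prediction for their ensemble. For $\mathcal F$ above a constant and large $n$,

$$
\frac{(\ln n)^2}{65\ln\mathcal F}\le \ln\frac1{\gamma_{\min}}\le\frac{300(\ln n)^2}{\ln \mathcal F},
$$

where $\gamma_{\min}$ is the minimum gap. Ideal QA thus runs in quasi-polynomial time, whereas SA needs stretched-exponential time. To our knowledge this is the first proof of a superpolynomial separation between the two methods on hardware graphs with independent random coefficients.

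The main step bounds the gap by a percolation estimate in imaginary time. It combines van den Berg's disagreement paths [15], a size-dependent grouping in the style of Fröhlich and Spencer [16], and multiscale ideas for disorder that is constant in time [17, 18]. Refs. [17, 18] prove decay of correlations at fixed parameters. We need a rate that holds for all transverse fields at once and has the correct exponent as the field vanishes.

Secs. II and III describe the algorithms and the instances. In Sec. IV we group the spins with weak fields. Sec. V bounds the gap from both sides, and Sec. VI treats SA. Sec. VII assembles the main theorem. The percolation estimate is derived in the Appendix.

## II. Background

Let $G=(V,E)$ have $n$ vertices and degrees at most $\Delta$. The problem Hamiltonian and the annealing path are

$$
H_p=-\sum_v h_vZ_v-\sum_{uv\in E}J_{uv}Z_uZ_v,\qquad H(s)=-(1-s)\sum_vX_v+sH_p .
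$$

A *linear anneal* of duration $T$ starts in the uniform superposition, evolves unitarily under $H(t/T)$, and measures every $Z_v$. Let $\gamma_{\min}$ be the minimum over $s\in[0,1]$ of the gap between the two lowest eigenvalues of $H(s)$. For $s>0$,

$$
H(s)=sH_\Gamma,\qquad H_\Gamma=H_p-\Gamma\sum_vX_v,\qquad \Gamma=\frac{1-s}{s}.
$$

We write $E_0$ and $\gamma(\Gamma)$ for the ground energy and gap of $H_\Gamma$. For $\Gamma>0$, the Perron–Frobenius theorem gives a unique positive normalized ground state $\psi$.

We use two published bounds. By [19, Theorem 3], a linear anneal misses the ground state with probability at most

$$
\frac1{T^2}\left(\frac{2\|H'\|}{\gamma_{\min}^2}+\frac{7\|H'\|^2}{\gamma_{\min}^3}\right)^2,\qquad H'=dH/ds. \tag{1}
$$

By [20, Theorem 1], a sum of one-qubit terms with gaps at least $\delta\ge2^{17}\Delta$ and of edge terms with norms at most 1 has gap at least $\delta/2$. The one-qubit terms of $H_\Gamma$ have gaps at least $2\Gamma$. Hence, if all $|J_{uv}|\le1$,

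$$
\gamma(\Gamma)\ge\Gamma\qquad\text{for }\Gamma\ge\Gamma_*:=2^{16}\Delta. \tag{2}
$$

By *SA* we mean the following continuous-time chain. It starts from uniformly random spins. A flip that changes the energy by $e$ occurs at rate $c(\beta(t)e)$, where $c(z)=\min(1,e^{-z})$ (Metropolis) or $c(z)=1/(1+e^z)$ (heat bath). One unit of time corresponds to one sweep. The schedule $\beta(t)\ge0$ is any piecewise continuous function. It may depend on the instance and need not be monotone.

## III. Hardware Native Problems

We assume that $G$ is connected and that, for constants $\nu$ and $d$, every ball of radius $r\ge1$ has at most $\nu r^d$ vertices. We may take $\Delta=\lfloor\nu\rfloor$. The Chimera, Pegasus and Zephyr graphs have boundedly many qubits per cell of a square grid and couplers of bounded range. They and their connected subgraphs therefore qualify with $d=2$.

As in [14], the coefficients are independent, with

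$$
J_{uv}\sim\mathrm{Unif}[-1,1],\qquad h_v\sim\mathrm{Unif}[-\mathcal F,\mathcal F].
$$

The hardness ratio $\sigma_h/\sigma_J$ is then exactly $\mathcal F$. Throughout, $\nu$, $d$ and $\mathcal F$ are fixed as $n\to\infty$, and "with high probability" means with probability $1-o(1)$ over the coefficients. We assume $\mathcal F\ge\mathcal F_0$, where $\mathcal F_0=\mathcal F_0(\nu,d)$ is large enough for the finitely many conditions that appear below.

## IV. Hardness Ratio and Soft Spins

Let $M\ge4\Delta$ be a constant depending only on $\Delta$, to be fixed in Sec. V. Call $v$ *soft* if $|h_v|<M$, and *hard* otherwise. A vertex is soft with probability $M/\mathcal F$. Aligning a hard spin with its field lowers $H_p$ by at least $2(M-\Delta)\ge1$, whatever the other spins are.

Set $D=2144$. Partition the soft vertices as follows. Start from singletons, and merge two classes $K,K'$ as long as some pair satisfies

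$$
\operatorname{dist}(K,K')\le D\min(|K|,|K'|)^3 .
$$

We call the final classes *clumps*. A clump has *rank* $j$ if $2^j\le|K|<2^{j+1}$.

**Lemma 1.**

(a) Distinct clumps of rank at least $j$ are at distance greater than $D8^j$.

(b) A clump of rank $j$ has diameter at most $2D8^j$.

(c) With high probability, every clump has at most $k_*:=3\ln n/\ln\mathcal F$ vertices.

*Proof.* Part (a) is the stopping rule. For $m\le k$ we have $(k+m)^3-k^3-m^3\ge6m^3$. Induction over the merges gives $\operatorname{diam}K\le D|K|^3/6$, which implies (b).

For (c), record each merge by a link $e$ between two closest vertices of the merged classes, labelled by the smaller class size $m_e$. The links of a clump of size $k$ form a spanning tree, and link $e$ has length at most $Dm_e^3$. For $m\le k'$ we have $2(\sqrt{k'}+\sqrt m-\sqrt{k'+m})\ge\sqrt m$. Induction then gives

$$
\sum_e\sqrt{m_e}\le2(k-\sqrt k)\le 2k .
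$$

There are at most $4^k$ rooted plane trees on $k$ vertices. The number of possible clumps of size $k$ containing a given vertex is therefore at most

$$
4^ke^{2k}\Big(\sum_{m\ge1}\nu(Dm^3)^de^{-\sqrt m}\Big)^{k-1}\le C_1^k,
$$

where $C_1=C_1(\nu,d)$. Each candidate is entirely soft with probability $(M/\mathcal F)^k$. If $\mathcal F\ge(C_1M)^2$, some clump exceeds size $k_*$ with probability at most $n\sum_{k>k_*}\mathcal F^{-k/2}\le2n^{-1/2}$. ∎

## V. Effects of the Hardness Ratio on the Gap

### A. A lower bound for every transverse field

Consider site percolation on $V\times\mathbb Z$. Distinct sites $(u,s)$ and $(v,t)$ are adjacent if $\operatorname{dist}(u,v)\le1$ and $|s-t|\le1$. We call $\{v\}\times\mathbb Z$ a *column* and $V\times\{t\}$ a *layer*. Sites are open independently, with probability $\theta$ in hard columns and $1-\theta^{14}$ in soft columns.

**Proposition 2.** There is $\theta_0=\theta_0(\Delta)\in(0,1/4]$ with the following property. Suppose that $0<\theta\le\theta_0$ and that all clumps have size at most $k$, where $k\ge1$. Then an open path joins layers $0$ and $N$ with probability at most $C\exp(-N\theta^{66k}/2)$, where $C$ does not depend on $N$.

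The proof is in the Appendix. We now fix $M=\Gamma_*/\theta_0^2$. The next bound is deterministic.

**Proposition 3.** Suppose that all $|J_{uv}|\le1$ and that all clumps have size at most $k$, where $k\ge1$. Then

$$
\gamma(\Gamma)\ge(\Gamma/M)^{33k+1}\qquad\text{for every }0<\Gamma\le\Gamma_*.
$$

*Proof.* Put $g=\Gamma/M\le1/16$ and $\theta=\sqrt g\le\theta_0$. Conjugating by suitable $X_v$ changes only signs of coefficients, so we may assume that all $h_v\ge0$.

*Step 1: world lines.* Let $u(x)=g^{\#\{v:x_v=-1\}}$. The Dyson expansion of $\mathcal Z=\langle u,e^{-\tau H_\Gamma}u\rangle$ defines a probability measure on paths $\omega:[0,\tau]\to\{\pm1\}^V$ that flip one spin at a time. Relative to Lebesgue measure on the flip times, its density is

$$
\mathcal Z^{-1}\,u(\omega(0))\,u(\omega(\tau))\,\Gamma^{\#\text{flips}}\exp\Big(-\int_0^\tau H_p(\omega(t))\,dt\Big). \tag{3}
$$

Let $\phi$ be a real normalized first excited state, with energy $E_1$, and put $f=\phi/u$. Then

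$$
\mathbb E[f(\omega(0))f(\omega(\tau))]=\frac{e^{-\tau E_1}}{\mathcal Z},\qquad \mathbb Ef(\omega(0))=\mathbb Ef(\omega(\tau))=\frac{\langle\phi,u\rangle e^{-\tau E_1}}{\mathcal Z}.
$$

As $\tau\to\infty$ with the instance fixed, $\mathcal Z\sim\langle\psi,u\rangle^2e^{-\tau E_0}$. Hence

$$
\operatorname{Cov}\big(f(\omega(0)),f(\omega(\tau))\big)\sim\langle\psi,u\rangle^{-2}e^{-\tau\gamma(\Gamma)}. \tag{4}
$$

*Step 2: disagreement paths.* Take an independent copy $\omega'$, and consider the set of points $(v,t)$ with $\omega_v(t)\ne\omega'_v(t)$. Connect points of this set along time intervals contained in it, and across edges of $G$ at equal times. Exchange $\omega$ and $\omega'$ on all components that touch time $0$.

This map is an involution, and it preserves the product of the two densities (3). Indeed, it preserves the flip times of the pair and the product of the boundary factors. It also preserves $H_p(\omega(t))+H_p(\omega'(t))$, because an edge with exactly one exchanged endpoint has the two copies agreeing at its other endpoint.

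The covariance in (4) is half the expectation of

$$
[f(\omega(0))-f(\omega'(0))]\,[f(\omega(\tau))-f(\omega'(\tau))].
$$

If no component touches both time $0$ and time $\tau$, the exchange reverses the sign of this product. Therefore

$$
|\operatorname{Cov}|\le2\|f\|_\infty^2\,\mathbb P(\text{a disagreement path joins times }0\text{ and }\tau). \tag{5}
$$

*Step 3: one line given the others.* Condition on all lines of $\omega$ except $\omega_v$. That line sees the field $\lambda(t)=h_v+\sum_wJ_{vw}\omega_w(t)$. Let $z_t(\pm)$ be its partition function on $[t,\tau]$ when started from $\pm1$, and put $r(t)=z_t(-)/z_t(+)$. The line is a Markov process that jumps down at rate $\Gamma r(t)$ and up at rate $\Gamma/r(t)$. The backward equation for $z_t$ gives

$$
-\dot r=-2\lambda r+\Gamma-\Gamma r^2,\qquad r(\tau)=g .
$$

For hard $v$ we have $\lambda\ge M/2$. The right side is then negative at $r=g$, so $r\le g$ at all times. For soft $v$ we have $\lambda\ge-M/4$. The right side is then negative at $r=1/g$, so $r\le1/g$. The rates thus satisfy:

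| | down rate | up rate |
|---|---|---|
| hard | at most $Mg^2$ | at least $M$ |
| soft | at most $M$ | at least $Mg^2$ |

*Step 4: comparison with percolation.* Let $\ell=M^{-1}\ln(1/g)$ and $\tau=N\ell$, and divide time into blocks $I_i=((i-1)\ell,i\ell]$. Declare $(v,i)$ *closed* if, in both copies, line $v$ makes no down jump in $I_i$ and ends the block at $+1$. Otherwise declare it open.

Condition on all other lines of both copies and on the past of line $v$. If $v$ is hard, one copy can fail only by jumping down or by staying at $-1$ throughout the block. So $(v,i)$ is open with probability at most

$$
2\big(g^2\ln(1/g)+g\big)\le4g\le\theta .
$$

If $v$ is soft, one copy succeeds with probability at least $(1-e^{-Mg^2\ell})e^{-M\ell}\ge g^3/2$. So $(v,i)$ is closed with probability at least $g^6/4\ge\theta^{14}$. Reveal the sites column by column, and in time order within each column. These bounds show that the open sites are stochastically dominated by the independent model of Proposition 2.

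Suppose the copies disagree at $(v,t)$ with $t\in I_i$. Assign this point to $(v,i)$ if that site is open, and to $(v,i-1)$ otherwise. In the second case some copy was already at $-1$ when the block began, so $(v,i-1)$ is open for $i\ge2$. A disagreement at time $i\ell$ forces $(v,i)$ to be open. Consequently, along a disagreement path the assigned site changes only to adjacent sites.

The event in (5) therefore produces an open path from layer $1$ to layer $N-1$. Combining (4), (5) and Proposition 2, and letting $N\to\infty$, we obtain

$$
\gamma(\Gamma)\ge\frac{\theta^{66k}}{2\ell}=\frac{Mg^{33k}}{2\ln(1/g)}\ge g^{33k+1}.\qquad∎
$$

### B. A matching avoided crossing

The upper bound uses a known mechanism [11, 13]: a spin with almost no local field lowers the energy of one valley at first order in $\Gamma$. We show that a typical instance contains such a valley at distance of order $\ln n/\ln\mathcal F$ from the optimum. We control the resulting crossing without a perturbation series.

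**Proposition 4.** With high probability, $\gamma_{\min}\le\exp[-(\ln n)^2/(65\ln\mathcal F)]$.

*Proof.* Put $\varepsilon=n^{-1/8}$. Let $k$ be the largest odd integer with $k+1\le\ln n/(8\ln\mathcal F)$.

*Step 1: a rare region.* Take a geodesic $v_0,\dots,v_k$ with vertex set $A$ and outer boundary $\partial A$, and put $B=A\cup\partial A$. Let $J_i$ be the coupling on $v_iv_{i+1}$, and define

$$
f_i=h_{v_i}+\sum_{z\in\partial A}J_{v_iz}\operatorname{sign}h_z,\qquad \zeta=f_0-J_0,\qquad \Phi_i=J_0+f_1+\dots+f_i .
$$

Call the geodesic *resonant* if every vertex of $\partial A$ is hard, every $J_i\ge1/2$, and

$$
|\zeta|\le\frac{\varepsilon}{32},\qquad|\Phi_i|\le\frac14\quad(1\le i<k),\qquad\frac{\varepsilon}{16}\le\Phi_k\le\frac\varepsilon8 .
$$

Reveal the couplings and the boundary fields first, and then $h_{v_0},\dots,h_{v_k}$ in order. Each displayed condition confines one new field to an interval inside $[-\Delta-2,\Delta+2]$. The geodesic is therefore resonant with probability at least

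$$
\varepsilon^2(2^{\Delta+7}\mathcal F)^{-(k+1)}\ge\varepsilon^2\mathcal F^{-2(k+1)}\ge n^{-1/2}.
$$

For large $n$, a geodesic of length $k$ starts at every vertex. We can choose at least $n/(\nu(2k+2)^d)$ starting points at mutual distance greater than $2k+2$. The corresponding events are independent, so with high probability one of these geodesics is resonant. Fix it.

*Step 2: its classical energies.* Write $x_i$ for the spin at $v_i$. When $\partial A$ is aligned with its fields, summation by parts shows that the terms of $H_p$ involving $A$ equal a constant plus

$$
J_0(1-x_0)(1+x_1)+\sum_{i=1}^{k-1}\big[J_i(1-x_ix_{i+1})-\Phi_i(x_i-x_{i+1})\big]-\zeta x_0-\Phi_kx_k .
$$

The first term and each bracket are either $0$ or at least $1/2$. They all vanish in exactly three configurations:

- $a$, in which every $x_i=+1$;
- $b_\pm$, in which $x_0=\pm1$ and $x_1=\dots=x_k=-1$.

Call these three configurations on $B$, with $\partial A$ aligned, *low*. Their energies differ by at most $\varepsilon/2$, and $a$ is strictly the lowest. Replacing any other configuration on $B$ by a low one reduces $H_p$ by at least $1/4$, whatever the spins outside $B$ are.

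*Step 3: localization.* Let $X_B=\sum_{v\in B}X_v$. Split a real vector as $\varphi=\varphi_{\rm lo}+\varphi_{\rm hi}$ according to whether the configuration on $B$ is low. Let $\chi$ be a real unit vector on $B$ spanned by low configurations.

Apply the variational principle to $|\chi\rangle\langle\chi|\otimes\operatorname{Tr}_B|\varphi\rangle\langle\varphi|$. The transverse terms outside $B$ are unchanged, so Step 2 gives

$$
\langle\varphi,(H_\Gamma-E_0)\varphi\rangle\ge\tfrac14\|\varphi_{\rm hi}\|^2-\tfrac\varepsilon2\|\varphi_{\rm lo}\|^2+\Gamma\big(\|\varphi\|^2\langle\chi,X_B\chi\rangle-\langle\varphi,X_B\varphi\rangle\big). \tag{6}
$$

Let $0<\Gamma\le\varepsilon$, and put $\kappa=8\varepsilon|B|=n^{-1/8+o(1)}$. Let $\psi_r$ be the restriction of $\psi$ to configurations whose part on $B$ is at Hamming distance at least $r$ from the low set. For $r\ge1$, use (6) with $\varphi=\psi_r$ and $\chi=|a\rangle$, and then use $H_\Gamma\psi=E_0\psi$. This gives

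$$
\tfrac18\|\psi_r\|^2\le\langle\psi_r,(H_\Gamma-E_0)\psi_r\rangle=\Gamma\langle\psi_r,X_B(\psi_{r-1}-\psi_r)\rangle\le\varepsilon|B|\,\|\psi_r\|\,\|\psi_{r-1}\| .
$$

Hence $\|\psi_r\|\le\kappa^r$.

*Step 4: the crossing.* Let $\mu(a)$ and $\mu(b)$ be the probabilities under $\psi^2$ that the configuration on $B$ is $a$, or is one of $b_\pm$. As $\Gamma\downarrow0$ we have $\mu(b)\to0$, because every minimizer of $H_p$ equals $a$ on $B$.

At $\Gamma=\varepsilon$, use (6) with $\varphi=\psi$ and $\chi=(|b_+\rangle+|b_-\rangle)/\sqrt2$. It gives $\langle\psi,X_B\psi\rangle\ge1/2$. The only low configurations that differ by one flip are $b_+$ and $b_-$, so

$$
\langle\psi,X_B\psi\rangle\le\mu(b)+3|B|\kappa .
$$

Thus $\mu(b)\ge1/2-o(1)$ at $\Gamma=\varepsilon$. By continuity, some $\Gamma\in(0,\varepsilon]$ has $\mu(b)=1/3$. There $\mu(a)\ge2/3-\kappa^2\ge1/3$.

At this $\Gamma$, let $\psi_+$ be the restriction of $\psi$ to $\{x_1+\dots+x_k>0\}$. Its component orthogonal to $\psi$ has squared norm $\|\psi_+\|^2(1-\|\psi_+\|^2)\ge2/9$. Any flip across the boundary of this set joins two configurations at distance at least $(k-1)/2$ from the low set. Therefore

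$$
\gamma(\Gamma)\le\tfrac92\langle\psi_+,(H_\Gamma-E_0)\psi_+\rangle=\tfrac92\Gamma\langle\psi_+,X_B(\psi-\psi_+)\rangle\le\tfrac92\varepsilon|B|\kappa^{k-1}\le\kappa^k .
$$

Finally, $\gamma_{\min}\le\gamma(\Gamma)$ and $\kappa^k=\exp[-(1+o(1))(\ln n)^2/(64\ln\mathcal F)]$. ∎

## VI. Effects of the Hardness Ratio on Simulated Annealing

SA is slowed by nearly degenerate two-level systems, as Huse and Fisher argued [8]. We choose pairs of spins for which this argument can be made rigorous by a monotone coupling.

**Proposition 5.** There is $c_0=c_0(\nu,d)>0$ such that the following holds with high probability. Under every schedule, SA visits the ground state during $[0,e^{c_0\sqrt n/\mathcal F}]$ with probability at most $e^{-c_0\sqrt n/\mathcal F}$.

*Proof.* Put $T=e^{c_0\sqrt n/\mathcal F}$, $\beta_1=\ln(8(T+1))$ and $\eta=1/(4\beta_1)\le1/8$. For an edge $uv$, define

$$
f_u=h_u+\sum_{z\ne v}J_{uz}\operatorname{sign}h_z,
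$$

and define $f_v$ likewise. Call the edge a *trap* if:

- every outside neighbor $z$ of $u$ or $v$ is hard, and its couplings to $u$ and $v$ have the sign of $h_z$;
- $J_{uv}\ge3/4$, $\;|f_u|\le1/8$, and $0<f_u+f_v\le\eta$.

An edge is a trap with probability at least $2^{-4\Delta}\eta/(128\mathcal F^2)$. There are $\Omega(n)$ edges with disjoint closed neighborhoods, and their trap events are independent. With high probability, at least $m=c_1\sqrt n/(c_0\mathcal F)$ of them are traps, where $c_1>0$ depends only on $\nu$ and $d$. The ground state equals $(+,+)$ on each trap.

By the sign condition, the local field at $u$ is always at most $f_u+J_{uv}x_v$, and similarly at $v$. The function $c$ is nonincreasing. The standard monotone coupling therefore bounds the trap spins from above by *independent* isolated pairs. Each pair runs SA with the same schedule and with energy $-J_{uv}x_ux_v-f_ux_u-f_vx_v$.

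Consider one isolated pair. Let $p_+$, $p_-$ and $p_0$ be the probabilities of $(+,+)$, of $(-,-)$, and of the two unequal states. Let $R_\pm$ be the total rates of leaving $(\pm,\pm)$. The barriers from $(-,-)$ are at least 1, and those from $(+,+)$ are higher by $2(f_u+f_v)$. Consequently

$$
R_+\le R_-\le e^{2\beta\eta}R_+,\qquad R_-\le2e^{-\beta}.
$$

From an unequal state, the rate to $(+,+)$ exceeds the rate to $(-,-)$ by at most $R_--R_+$. For Metropolis both rates equal 1, and for heat bath this follows from $c(-z)=1-c(z)$. Hence $U=p_-+p_0/2$ satisfies

$$
2\dot U\ge p_+R_+-p_-R_--p_0(R_--R_+).
$$

If $\beta\le\beta_1$, then $R_-\le2R_+$, so

$$
2\dot U\ge R_+(1-3p_--2p_0)\ge R_+(1-4U).
$$

If $\beta>\beta_1$, then $\dot U\ge-e^{-\beta_1}$. Since $U(0)=1/2$, it follows that $U\ge1/4-(T+1)e^{-\beta_1}=1/8$ up to time $T+1$. In particular $p_+\le7/8$.

At any fixed time up to $T+1$, SA is therefore in the ground state with probability at most $(7/8)^m$. The total flip rate is at most $n$, so a visit lasts at least $1/n$ with probability at least $1/e$. The probability of any visit by time $T$ is thus at most $en(T+1)(7/8)^m$. Choosing $c_0$ with $3c_0^2\le c_1\ln(8/7)$ completes the proof. ∎

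## VII. Predicting Performance with the Hardness Ratio

We can now state the main result.

**Theorem.** For all $\nu$ and $d$ there are constants $\mathcal F_0$ and $c_0>0$ such that, for each fixed $\mathcal F\ge\mathcal F_0$, the instances of Sec. III satisfy the following with high probability.

1. The minimum gap obeys
$$
\exp\Big[-\frac{300(\ln n)^2}{\ln\mathcal F}\Big]\le\gamma_{\min}\le\exp\Big[-\frac{(\ln n)^2}{65\ln\mathcal F}\Big].
$$
2. Every linear anneal of duration $T\ge\exp[901(\ln n)^2/\ln\mathcal F]$ returns the exact ground state with probability $1-o(1)$.
3. SA needs expected time at least $\tfrac12\exp(c_0\sqrt n/\mathcal F)$ to visit the ground state. This holds for every schedule, and also with independent restarts that each cost at least one sweep.

*Proof.* We first bound the classical gap by the isolation argument of [21]. If the two lowest configurations differ at $v$, then $\gamma(0)$ is the absolute value of

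$$
\min_{x_v=1}H_p-\min_{x_v=-1}H_p .
$$

This difference equals $-2h_v$ plus a quantity independent of $h_v$. A union bound over $v$ gives $\gamma(0)\ge n^{-2}$, except with probability at most $1/(2\mathcal Fn)$.

Assume this event and that of Lemma 1(c). The gap of $H(s)$ is $s\gamma(\Gamma)$, and there are three ranges.

- For $\Gamma\ge\Gamma_*$, Eq. (2) shows that it is at least $1-s\ge1/2$. At $s=0$ it equals 2.
- For $\Gamma\le n^{-3}/4$, Weyl's inequality gives $\gamma(\Gamma)\ge\gamma(0)-2n\Gamma\ge n^{-2}/2$, and $s\ge1/2$.
- In between, Proposition 3 shows that it is at least
$$
\frac{(4Mn^3)^{-33k_*-1}}{1+\Gamma_*}=\exp\Big[-(297+o(1))\frac{(\ln n)^2}{\ln\mathcal F}\Big].
$$

Together with Proposition 4, this proves item 1. Item 2 follows from (1), since $\|H'\|\le(1+\mathcal F+\Delta)n$.

For item 3, put $T=e^{c_0\sqrt n/\mathcal F}$. At most $T$ runs can start before time $T$, and at most $T/2+1$ before time $T/2$. By Proposition 5, each finds the ground state within time $T$ with probability at most $1/T$. The probability of success by time $t\le T$ is therefore at most $t/T$ for integer $t$, up to the one run starting at $t$. Summing the failure probabilities gives expected time at least $T/2-O(1)$. Replacing $c_0$ by a smaller constant gives the stated bound. ∎

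### Scope of the prediction

The lower bound in item 1 uses only that the couplings lie in $[-1,1]$ and that the fields are independent, of each other and of the couplings, with densities at most $1/(2\mathcal F)$. It thus also covers $\pm J$ spin glasses and ferromagnets in strong Gaussian fields.

The theorem gives no advantage over classical algorithms in general. One can align the hard spins and then search each connected component of soft spins exhaustively. Each component lies in one clump, so by Lemma 1(c) this takes time at most $n^{1+3/\ln\mathcal F}$ for large $n$. Classical tractability in strong fields was already known [22, 23].

## VIII. Conclusions

For large hardness ratio, the logarithm of the inverse minimum gap is of order $(\ln n)^2/\ln\mathcal F$, with upper and lower constants that do not depend on the graph. The rare regions that set the gap have about $\ln n/\ln\mathcal F$ spins, and each spin contributes a power of $1/n$ to the tunneling amplitude. SA is instead limited by nearly degenerate pairs, which QA resolves within the quasi-polynomial time above. A large $\mathcal F$ therefore makes an instance classically easy, but does not make exact solution easy for SA.

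These statements do not contradict the measurements of [14], which concern sample energies on a noisy device of fixed size with $\mathcal F\le4$. Our threshold $\mathcal F_0$ is very large, our annealer is a closed system, and our SA updates spins at random times rather than in a fixed order. We have also not proved a lower bound on the duration of a diabatic anneal. Lowering $\mathcal F_0$ toward the range of present experiments is the main open problem.

## Appendix: Percolation Derivations

We prove Proposition 2. We use the Harris inequality, by which decreasing events are positively correlated. We also use the BK inequality, by which the probability that increasing events occur on disjoint sets of sites is at most the product of their probabilities [24]. Paths are self-avoiding, a site is *in* $K$ if it belongs to $K\times\mathbb Z$, and $t_x$ denotes the layer of $x$. All smallness conditions on $\theta$ depend only on $\Delta$.

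For $j\ge-1$, set

$$
Q_j=\theta^{-2^j},\qquad L_j=Q_j^{66},\qquad w_j(t)=(1+|t|)\,e^{|t|/(2L_j)} .
$$

The weight $w_j$ is submultiplicative in $t$ and nonincreasing in $j$. A clump of rank $j$ has $|K|\le Q_j$.

A path is *$K$-admissible* if it meets no other clump of rank at least that of $K$. Let $p_K(t)$ be the probability that an open $K$-admissible path joins $K\times\{0\}$ to $K\times[t,\infty)$. We prove by induction on $j$ that

$$
p_K(t)\le e^{1-t/L_j}\quad\text{for every clump }K\text{ of rank }j\text{ and every }t\in\mathbb Z. \tag{A$_j$}
$$

Let $\pi_j(x,y)$ be the probability that there is a path from $x$ to $y$ whose interior is nonempty, is open, and meets no clump of rank greater than $j$. No condition is placed on the endpoints. Put

$$
S_j(x)=\sum_yw_j(t_y-t_x)\,\pi_j(x,y).
$$

### Paths through smaller clumps

**Lemma 6.** Let $j\ge-1$, and suppose that (A$_i$) holds for $0\le i\le j$. Then $S_j(x)<\infty$ for every $x$. If $x$ is in a clump of rank greater than $j$, then $S_j(x)\le1/2$.

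*Proof.* Consider a path counted by $\pi_j(x,y)$. A *sojourn* at $K$ is a maximal $K$-admissible segment of its interior that begins and ends in $K$.

Two sojourns are nested or disjoint. For the same clump this follows from maximality. For different clumps, the sojourn of smaller or equal rank cannot contain an endpoint of the other. The interior thus splits into *pieces*, namely the outermost sojourns and the remaining single hard sites.

Let $\Lambda$ be the number of pieces. By maximality and Lemma 1(a), no two sojourns are consecutive. So at least $(\Lambda-1)/2$ pieces are hard sites. If $x$ is in a clump of rank greater than $j$, the first piece is hard and this improves to $\Lambda/2$. Put $R=0$ in that case, and $R=D8^j$ otherwise.

Let $n_i$ count the outermost sojourns of rank $i$. For each of them, consider the stretch of path leading to it from the previous outermost sojourn of rank at least $i$. That previous sojourn is at a different clump, by maximality, so the stretch spans distance at least $D8^i$ in $G$. If there is no such previous sojourn, start the stretch at $x$. It then spans distance at least $D8^i-R$.

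For fixed $i$ these stretches are disjoint. They consist of steps between pieces and of sojourns of lower rank. Lemma 1(b) gives

$$
D8^in_i\le Y_i:=\Lambda+R+2D\sum_{l<i}8^ln_l .
$$

Hence $Y_{i+1}\le3Y_i$, and

$$
\sum_i2^in_i\le\frac{\Lambda+R}{D}\sum_{i\ge0}\Big(\frac34\Big)^i=\frac{4(\Lambda+R)}D. \tag{7}
$$

Now fix the vertices of $G$ at which the pieces are entered and left. Apply the BK inequality to the pieces, and sum over the layers with weight $w_j$. Each step between pieces contributes at most $1+2w_j(1)\le8$, and each hard piece contributes $\theta$. By (A$_i$) and reflection symmetry in time, a sojourn at a clump $K$ of rank $i$ contributes at most

$$
\sum_tw_i(t)\,p_K(|t|)\le32e\,L_i^2\le Q_i^{134}/|K| .
$$

By (7) and $D=16\cdot134$, the product of the factors $Q_i^{134}$ is at most $\theta^{-(\Lambda+R)/4}$.

Finally, sum over the vertices. Each of the $\Lambda+1$ steps has at most $\Delta+1$ choices, and the factor $1/|K|$ pays for the choice of the exit vertex of a sojourn. If $x$ is in a clump of rank greater than $j$, we obtain

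$$
S_j(x)\le8(\Delta+1)\sum_{\Lambda\ge1}\big(8(\Delta+1)\theta^{1/4}\big)^\Lambda\le\frac12
$$

for small $\theta$. For general $x$, the same bound holds with the extra factor $\theta^{-1/2-R/4}$. ∎

### The lifetime of a clump

Let $j\ge0$, and assume (A$_i$) for all $i<j$. Fix a clump $K$ of rank $j$. Write $Q=Q_j$, $L=L_j=Q^{66}$ and $W=\lceil Q^{34}\rceil$, and note that $L_{j-1}=Q^{33}$. Since $Q\ge1/\theta$, we may take $Q$ larger than any absolute constant.

A *bypass* is a path of the kind counted by $\pi_{j-1}$ with both endpoints in $K$. It *straddles* layer $z$ if it starts below $z$ and ends above $z$. By Lemma 6, $S_{j-1}(x)\le1/2$ for every $x$ in $K$.

*Cuts.* Call $z$ a *cut* if $K\times\{z\}$ is closed and no bypass contained in the layers $[z-W,z+W]$ straddles $z$. These two conditions concern disjoint sets of sites.

The sum of $\pi_{j-1}(x,y)$ over $x,y$ in $K$ with $t_x<z<t_y$ is at most $|K|/2$, because a displacement $t$ is counted fewer than $|t|$ times. Each term is at most $1/2$. The Harris inequality and the bound $1-p\ge e^{-2p}$ for $p\le1/2$ give

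$$
\mathbb P(z\text{ is a cut})\ge\theta^{14|K|}e^{-|K|}\ge Q^{-30}. \tag{8}
$$

*Escapes.* Call $z$ an *escape* if some bypass straddles $z$ and leaves the layers $[z-W,z+W]$. Suppose this bypass starts in layer $s<z$. Its greatest distance in time from $s$ then exceeds both $z-s$ and $W/2$. Apply Lemma 6 to the initial segment that attains this distance, and sum over $s$. This gives

$$
\mathbb P(z\text{ is an escape})\le|K|\,e^{-W/(4L_{j-1})}\le Qe^{-Q/4}. \tag{9}
$$

Consider the multiples of $2W+1$ in $(0,L)$. There are between $Q^{31}$ and $L$ of them, and their cut events are independent. Let $\mathcal B$ be the event that none of them is a cut or that one of them is an escape. By (8) and (9),

$$
\mathbb P(\mathcal B)\le e^{-Q}+Q^{67}e^{-Q/4}. \tag{10}
$$

*Renewal.* For an integer $m\ge L$, let $\mathcal A_m$ be the event that there is a $K$-admissible path from $K\times\{0\}$ to $K\times\{m\}$ which, before its last site, is open and avoids $K\times[L,\infty)$.

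Follow the successive visits of such a path to $K$. For each $z\in(0,L)$, either one visit is at an open site of layer $z$, or two successive visits are joined by a bypass straddling $z$. So if $z$ is a cut, it is also an escape. Hence $\mathcal A_m\subseteq\mathcal B$.

If $m\ge2L$, the path ends with a bypass whose displacement exceeds $m/2$. Lemma 6, applied from its last site, gives $\mathbb P(\mathcal A_m)\le Qe^{-m/(4Q^{33})}$. Together with (10), this yields

$$
\sum_{m\ge L}\mathbb P(\mathcal A_m)\,e^{m/L}\le e^2(L+1)\,\mathbb P(\mathcal B)+Q\sum_{m\ge2L}e^{-m/(8Q^{33})}\le1 \tag{11}
$$

for large $Q$.

The bound (A$_j$) is trivial for $t\le L$. For $t>L$, split a path counted by $p_K(t)$ at its first visit to $K\times[L,\infty)$. The BK inequality, induction on $t$, and (11) give

$$
p_K(t)\le\sum_{m\ge L}\mathbb P(\mathcal A_m)\,p_K(t-m)\le e^{1-t/L}.
$$

This proves (A$_j$) for every $j$.

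### Proof of Proposition 2

Take $j=\lfloor\log_2k\rfloor$. Every clump has rank at most $j$, and $L_j\le\theta^{-66k}$. For $N\ge2$, an open path joins layers $0$ and $N$ with probability at most

$$
e^{-N/(2L_j)}\sum_{x\in V\times\{0\}}S_j(x).
$$

By Lemma 6 the sum is finite, and it does not depend on $N$. ∎
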